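\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{Completely positive entropy is not Borel\\ for minimal real-analytic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension at least $13$ we find a closed manifold on which completely positive entropy (CPE) is a complete coanalytic property of diffeomorphisms that are real-analytic, volume-preserving, minimal and topologically mixing. These diffeomorphisms reach arbitrarily high countable entropy ranks. This answers the questions of Darji and Garc\'ia-Ramos on smooth maps and on minimal systems and, in these dimensions, their question on mixing maps of manifolds.

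The proof converts CPE into the absence of continuous first integrals for an auxiliary flow. We show that the latter property is complete coanalytic for entire divergence-free vector fields on a torus.
\end{abstract}

\section{Introduction}

Suppose that a dynamical system is as regular and as indecomposable as one could wish. Does it become easier to decide whether all of its factors are chaotic? We show that, from the point of view of descriptive set theory, it does not.

Blanchard \cite{Bl92,Bl93} proposed two topological versions of the $K$-property, uniform positive entropy (UPE) and completely positive entropy (CPE), and described both through entropy pairs. A system has UPE when all pairs are entropy pairs. It has CPE when the entropy pairs generate the full relation under repeated transitive and topological closure. Barbieri and Garc\'ia-Ramos \cite{BG} found that this process can take arbitrarily many countable steps. The number of steps is the entropy rank. Salo \cite{Sa} obtained high ranks for subshifts, and Westrick \cite{We} proved that CPE is effectively complete coanalytic for $\Z^2$-shifts of finite type.

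Darji and Garc\'ia-Ramos \cite{DG} asked which dynamical hypotheses remove this complexity. They proved that CPE is complete coanalytic for continuous maps of cubes and is not Borel for mixing maps of the Cantor space. In contrast, it is Borel for mixing graph maps and for systems with shadowing. Three of their questions concern the following classes.
\begin{itemize}
\item \emph{Smooth maps.} What is the complexity of CPE \cite[Question 6.2]{DG}? See also the survey \cite[Section 5.3]{GL}.
\item \emph{Minimal systems.} Is the entropy rank of those with CPE unbounded \cite[Question 6.3]{DG}? Song and Ye \cite{SY} had constructed a minimal system with CPE and without UPE.
\item \emph{Mixing maps of manifolds.} Are CPE and UPE equivalent, and if not, what is the complexity of CPE \cite[Question 6.4]{DG}?
\end{itemize}
We treat the three classes at once, in the real-analytic category.

\begin{theorem}\label{main}
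In every dimension at least $13$ there are a closed connected real-analytic manifold $M$, a real-analytic volume form on $M$, and a continuous map $\zeta\mapsto f_\zeta$ from $2^{\N}$ to $\mathrm{Diff}^\infty(M)$ such that:
\begin{enumerate}
\item every $f_\zeta$ is real-analytic, volume-preserving, minimal, topologically mixing and of positive entropy;
\item the set $\{\zeta: f_\zeta\text{ has CPE}\}$ is complete coanalytic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{classes}
Let $0\le r\le\infty$. The elements of $\mathrm{Diff}^r(M)$ with CPE form a complete coanalytic set. This remains true if we also require any combination of the following: real-analytic, volume-preserving, minimal, topologically mixing.
\end{corollary}

\begin{corollary}\label{ranks}
For every countable ordinal $\gamma$, the manifold $M$ carries a minimal, topologically mixing, volume-preserving real-analytic diffeomorphism with CPE and entropy rank greater than $\gamma$.
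\end{corollary}

Zhang and Zhou \cite{ZZ} recently proved that minimal systems with UPE are mixing. By Corollary~\ref{ranks}, minimality, mixing and CPE together remain far from UPE. Our construction also gives a statement in which entropy does not appear.

\begin{theorem}\label{integrals}
Let $n\ge8$. In the Fr\'echet space of divergence-free vector fields on $\T^n$ that extend to entire maps, those without a nonconstant continuous first integral form a complete coanalytic set.
\end{theorem}

The interval examples of \cite{DG} place a chaotic map in each gap of a compact set $A$, and they have CPE exactly when $A$ is countable. We keep this use of a theorem of Hurewicz. However, a minimal system has no invariant pieces, and an analytic map cannot be assembled from local ones. Our maps are instead the time-one maps of vector fields
\begin{equation}\label{W}
W=\Phi+\varphi(x)\,U+S\qquad\text{on }M=X\times Q .
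\end{equation}
Here $\Phi$ is a fixed minimal $K$-flow on a $5$-manifold $X$, $\varphi$ is a fixed function on $X$, and $U,S$ are commuting fields on a torus $Q$. The chaotic base spreads entropy along the orbits of $U$, so the zero-entropy factors are governed by the first integrals of $U$. The field $S$ supplies minimality and mixing. The set $A$ is hidden in a function on $Q$ that is only continuous.

Several ingredients have classical sources. The flow $\Phi$ is a special flow over Herman's minimal diffeomorphism of positive entropy \cite{He81}. The form \eqref{W} is a variant of the generalized $T,T^{-1}$ transformations \cite{Me,Ka,DDKN}, and we study it by the Hopf argument, with holonomy groups as in Brin \cite{Br}. The fields $U,S$ come from approximation by conjugation \cite{AK,FH}. Entire shears were used in that method by Banerjee and Kunde \cite{BK1}, and approximating isotopies by shears is the idea of Anders\'en and Lempert \cite{AL}. To obtain mixing we alternate between two stretching mechanisms, as Fayad does in \cite{Fa}. Non-Borel results about measure-theoretic isomorphism of smooth and analytic diffeomorphisms are due to Foreman and Weiss \cite{FW} and to Banerjee and Kunde \cite{BK2}.

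Section 2 collects background. Section 3 constructs $\Phi$ and $\varphi$, and Section 4 constructs $U$ and $S$. The results above are deduced in Section 5, and Section 6 lists what remains open.

\section{Preliminaries}

\subsection{Topological dynamics and local entropy theory}

We write $\T=\R/\Z$. A vector field $V$ has flow $V^t$. A \textbf{first integral} of $V$ is a continuous real function that is constant on its orbits. Unless a measure is mentioned, \textbf{mixing} means topologically mixing.

Let $f$ be a continuous self-map of a compact metric space $M$. It has \textbf{CPE} if all its factors with more than one point have positive topological entropy. Start with the set of independence entropy pairs of $f$ and iterate the operation $E\mapsto\overline{E^+\cup\Delta_M}$, where $E^+$ is the transitive closure and $\Delta_M$ is the diagonal. At limit stages take the closure of the union. The first ordinal at which this process stabilizes is the \textbf{entropy rank} of $f$. A system has \textbf{UPE} exactly when it has CPE and rank $0$. Details are in \cite[Section 2]{DG}.

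We use three standard facts.

\begin{itemize}
\item[(F1)] If a flow on a compact metric space is minimal and mixing, then each time-$t$ map, $t\neq0$, is minimal. (Otherwise the flow has a rotation flow on the circle as a factor.)
\item[(F2)] A $C^1$ diffeomorphism $f$ of a closed manifold $M$ satisfies $h_{\rm top}(f)\le \frac{\dim M}{l}\log^+\|Df^l\|_\infty$ for all $l\ge1$.
\item[(F3)] \cite[Theorem B]{LY} Let $f$ be a $C^2$ diffeomorphism of a closed manifold preserving a probability measure. Let $g$ be measurable for the Pinsker $\sigma$-algebra, which is the largest invariant $\sigma$-algebra of zero entropy. Then there is a conull set on which $g(p)=g(p')$ whenever $d(f^np,f^np')$ decays exponentially as $n\to+\infty$, or does so as $n\to-\infty$.
\end{itemize}

\subsection{Descriptive set theory}

A coanalytic subset of a Polish space is \textbf{complete coanalytic} if every coanalytic subset of a Polish space is its preimage under a Borel map. Such a set is not Borel. By Hurewicz's theorem, the countable sets form a complete coanalytic subset of the hyperspace of compact subsets of an interval \cite[Theorem 27.5]{Ke}.

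For compact metric $M$, the set $\mathrm{CPE}(M)\subseteq C(M,M)$ of maps with CPE is coanalytic, and the entropy rank is a $\Pi^1_1$-rank on it \cite{We,DG,DG2}. In particular, for each countable $\gamma$, the maps with CPE and rank at most $\gamma$ form a Borel set.

\section{When CPE is a question about first integrals}

Let $G=\mathrm{PSL}_2(\R)$, let $\Lambda$ be a cocompact lattice in $G$, and put $Y=\T\times G/\Lambda$. For $\omega\in\R$ define
\[
\mathsf C(\theta)=\begin{pmatrix}\cos2\pi\theta&-\sin2\pi\theta\\ \sin2\pi\theta&\cos2\pi\theta\end{pmatrix}\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad F(\theta,x)=(\theta+\omega,\mathsf C(\theta)x).
\]
Write $\mathsf C_n(\theta)=\mathsf C(\theta+(n-1)\omega)\cdots\mathsf C(\theta)$. Herman's inequality \cite{He83} states that
\begin{equation}\label{herman}
\int_\T\log\|\mathsf C_n(\theta)\|\,d\theta\ge n\log\tfrac54\qquad\text{for all }\omega\text{ and all }n\geq1.
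\end{equation}
The next lemma is due to Herman \cite{He81}. We recall a proof.

\begin{lemma}\label{Hmin}
There is an irrational $\omega$ for which $F$ is minimal.
\end{lemma}

\begin{proof}
First let $\omega=p/q$ in lowest terms. By \eqref{herman}, some $\mathsf C_q(\theta)$ is hyperbolic. Not all of them are, because the loop $\mathsf C_q$ is not contractible in $\mathrm{SL}_2(\R)$, whereas a loop of hyperbolic matrices is. Let $\theta_0$ be a boundary point of the set of hyperbolic parameters. For each $v\ne0$, the argument of $\mathsf C_q(\theta)v$ increases strictly with $\theta$. So if $\mathsf C_q(\theta_0)=\pm I$, the nearby matrices $\mathsf C_q(\theta)$, $\theta\neq\theta_0$, would have no real eigenvector. Hence $\mathsf C_q(\theta_0)$ is a nontrivial unipotent element of $G$.

The horocycle flow on $G/\Lambda$ is minimal and mixing, so this element acts minimally by (F1). Every orbit starting in the fibre over $\theta_0$ is therefore dense in $(\theta_0+\frac1q\Z)\times G/\Lambda$. By compactness, for $\omega$ near $p/q$, every orbit starting near that fibre is $2/q$-dense in $Y$. If such an $\omega$ is irrational, every orbit comes near that fibre. Thus, for each $\eps>0$, the open set of $\omega$ for which every orbit meets every open $\eps$-ball is dense. Baire's theorem finishes the proof.
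\end{proof}

Fix this $\omega$. Given a positive real-analytic function $r$ on $Y$, let
\[
X=(Y\times\R)\big/\big((b,t+r(b))\sim(Fb,t)\big),\qquad \Phi=\partial/\partial t .
\]
Then $X$ is a closed connected real-analytic $5$-manifold. The flow of $\Phi$ is minimal and preserves the real-analytic volume $db\,dt$. For a function $\varphi$ on $X$ put $\varphi^*(b)=\int_0^{r(b)}\varphi([b,t])\,dt$.

If $U,S$ are commuting divergence-free fields on a torus $Q$, the field \eqref{W} preserves volume, and
\begin{equation}\label{Wflow}
W^t(x,q)=\big(\Phi^tx,\;U^{\varphi_t(x)}S^tq\big),\qquad \varphi_t(x)=\int_0^t\varphi(\Phi^sx)\,ds.
\end{equation}

\begin{proposition}\label{pinsker}
One can choose $r$ and a real-analytic $\varphi:X\to[-1,1]$ with the following property. Let $U,S$ be any commuting smooth divergence-free fields on a torus $Q$, which may be a point. Then every bounded function measurable for the Pinsker $\sigma$-algebra of $(X\times Q,\mathrm{vol},W^1)$ agrees almost everywhere with a $U$-invariant function of $q$.
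\end{proposition}

\begin{proof}
\textbf{Step 1: holonomies.} By \eqref{herman} and Oseledets' theorem, for almost every $\theta$ the cocycle has a stable and an unstable line. Choose $g_\theta\in G$, measurable in $\theta$, sending the first and second coordinate axes to these lines. Let
\[
n^+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad n^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad
\sigma^\pm_a(\theta,x)=(\theta,\,g_\theta n^\pm(a)g_\theta^{-1}x).
\]
The maps $\sigma_a^\pm$ preserve volume on $Y$. The points $F^jb$ and $F^j\sigma^\pm_ab$ lie in the same fibre and approach each other exponentially as $j\to\pm\infty$. For $\psi\in C^1(Y)$ set
\[
\Delta^+_a(\psi,b)=\sum_{j\ge0}\big[\psi(F^j\sigma_a^+b)-\psi(F^jb)\big],\qquad
\Delta^-_a(\psi,b)=-\sum_{j<0}\big[\psi(F^j\sigma_a^-b)-\psi(F^jb)\big].
\]
For almost every $b$ these are bounded linear functionals of $\psi$. For almost every $\theta$ they are continuous in $(a,x)$.

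For $a>0$ we have $(n^-(-1/a)\,n^+(a))^3=1$ in $G$. Applying $\sigma^+_a$ and $\sigma^-_{-1/a}$ alternately thus gives a closed path with six sides, starting at $b$. Let $D^a_b(\psi)$ be the sum of the six corresponding increments $\Delta^\pm$, and put $D_b=D^2_b-D^1_b$.

\smallskip
\textbf{Step 2: the choice of $r$ and $\varphi$.} We claim that $D_b$ and $D_{b'}$ are linearly independent whenever $b=(\theta,x)$ and $b'=(\theta',x')$ lie in a suitable conull set and $\theta-\theta'\notin\Z\omega$ modulo $1$.

The terms with $j=0$ in $D_b$ form a finite signed measure $\mu_b$ on the fibre over $\theta$. Its atoms are among the points $g_\theta pg_\theta^{-1}x$, where $p$ is a partial product of one of the two words of length six. The element $p=n^+(2)$ contributes exactly once. Indeed, every other partial product is $1$, is $n^+(1)$, or has a nonzero lower left entry. Distinct elements of $G$ send almost every $x$ to distinct points, so $\mu_b\ne0$ for almost every $b$.

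Choose a smooth $\psi_0$ on $G/\Lambda$ with $\mu_b(\psi_0)\ne0$. Choose smooth $\eta_i:\T\to[0,1]$ with $\eta_i(\theta)=1$ and with supports shrinking to $\theta$. The functions $\eta_i\otimes\psi_0$ are uniformly Lipschitz along fibres. Dominated convergence gives
\[
D_b(\eta_i\otimes\psi_0)\to\mu_b(\psi_0)\ne0,\qquad D_{b'}(\eta_i\otimes\psi_0)\to0 .
\]
The roles of $b$ and $b'$ are symmetric, and the claim follows.

On a closed real-analytic manifold, the real-analytic functions are dense in the separable space $C^1$. As $D_b\neq0$ almost everywhere, there is a real-analytic $r$ such that $b\mapsto D_b(r)$ is not zero almost everywhere. Adding a constant, we make $r$ positive. This defines $X$.

Every smooth function on $Y$ equals $\varphi^*$ for some smooth $\varphi$ on $X$: multiply it by a bump function of $t$ with integral one. So the functions $\varphi^*$, with $\varphi$ real-analytic, contain a countable dense subset of $C^1(Y)$. Suppose that, for each $\psi$ in this subset, $b\mapsto D_b(\psi)$ were almost everywhere a constant multiple of $b\mapsto D_b(r)$. Then $D_b(r)D_{b'}=D_{b'}(r)D_b$ for all $b,b'$ in a conull set, contrary to the claim. After rescaling, we obtain a real-analytic $\varphi$ with $|\varphi|\le1$ such that, for $\kappa=(r,\varphi^*)$,
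\begin{equation}\label{nondeg}
\text{no line in $\R^2$ through $0$ contains $D_b(\kappa)$ for almost every $b$.}
\end{equation}

\smallskip
\textbf{Step 3: the Hopf argument.} Let $V=\Phi+\varphi U$ and define $P:Y\times\R\times Q\to X\times Q$ by $P(b,t,q)=V^t([b,0],q)$. It is a surjective local diffeomorphism. Let $\R^2$ act on points $\xi=(t,q)$ by $(a_1,a_2)\cdot\xi=(t+a_1,U^{-a_2}q)$. Then
\begin{equation}\label{deck}
P(b,\kappa(b)\cdot\xi)=P(Fb,\xi),\qquad W^mP(b,t,q)=P(b,t+m,S^mq).
\end{equation}
Define measure-preserving maps
\[
\Psi^\pm_a(b,\xi)=\big(\sigma^\pm_ab,\ \Delta^\pm_a(\kappa,b)\cdot\xi\big).
\]

The points $P(b,\xi)$ and $P\Psi^\pm_a(b,\xi)$ are exponentially asymptotic under $W^m$ as $m\to\pm\infty$. To see this, apply the first identity of \eqref{deck} $j$ times to both orbits at time $m$, choosing $j$ so that the real coordinate becomes bounded. Then $|j|$ is comparable to $|m|$. The $Y$-coordinates become $F^jb$ and $F^j\sigma_a^\pm b$. The remaining coordinates differ by the action of a tail of the series $\Delta_a^\pm(\kappa,b)$. Both differences are exponentially small.

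Let $g$ be bounded and Pinsker measurable, and put $\hat g=g\circ P$. By (F3), $\hat g\circ\Psi_a^\pm=\hat g$ almost everywhere, for each $a$. The stabilizer in $\R^2$ of $\hat g(b,\cdot)\in L^1_{\rm loc}(\R\times Q)$ is a closed subgroup. Its identity component $L(b)$ is a linear subspace that depends measurably on $b$. Going around the closed paths shows that, for almost every $b$, the stabilizer contains $D^a_b(\kappa)$ for all rational $a>0$. By continuity it contains the whole curve $a\mapsto D_b^a(\kappa)$. Hence $D_b(\kappa)\in L(b)$.

Since $\R^2$ is abelian, $L$ is almost everywhere invariant under each $\sigma^\pm_a$ and, by \eqref{deck}, under $F$. Any measurable map from $Y$ to a Polish space with these invariances is almost everywhere constant. Indeed, the elements $n^\pm(a)$ with $a$ rational generate a dense subgroup of $G$, so the map depends only on $\theta$, and $\omega$ is irrational. Now \eqref{nondeg} gives $L(b)=\R^2$ almost everywhere.

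Thus $\hat g(b,t,q)=\tilde g(b,q)$, with $\tilde g$ invariant under $U$. The map $b\mapsto\tilde g(b,\cdot)\in L^2(Q)$ has the invariances just described, so it is constant too. Finally, the $Q$-coordinate of $P(b,t,q)$ lies on the $U$-orbit of $q$. Hence $g$ has the required form.
\end{proof}

We fix $X,\Phi,\varphi$ as in Proposition~\ref{pinsker} for the rest of the paper.

\begin{corollary}\label{driver}
\begin{enumerate}
\item The flow $\Phi$ is mixing and has positive entropy.
\item Let $\alpha,\beta$ be constant fields on a torus $K$ that generate a dense subgroup. Then $\Phi+\varphi\alpha+\beta$ is minimal on $X\times K$.
\item Let $U,S$ be as in Proposition~\ref{pinsker}, with $h_{\rm top}(S^1)=0$. Then $W^1$ has CPE if and only if every first integral of $U$ is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Taking $Q$ to be a point shows that $\Phi^1$ is a $K$-automorphism for a measure of full support.

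(2) A bounded invariant function is Pinsker measurable. So it is a function on $K$ invariant under $\alpha$, hence also under $\beta$, hence constant. Volume is therefore ergodic, and some orbit is dense. Translations of $K$ commute with the flow, and the translates of any minimal set cover $X\times K$ because $\Phi$ is minimal. So the dense orbit lies in a minimal set.

(3) Let $g$ be a nonconstant first integral of $U$. By \eqref{Wflow}, the map $(x,q)\mapsto(g(S^nq))_{n\ge0}$ defines a nontrivial factor of $W^1$. This is also a factor of $S^1$, so it has zero entropy. Conversely, a nontrivial zero-entropy factor of $W^1$ gives a nonconstant continuous function on $X\times Q$. By the variational principle this function is Pinsker measurable. By Proposition~\ref{pinsker} and continuity, it is a first integral of $U$.
\end{proof}

\section{Complexity of first integrals}

Fix $d\ge2$ and put $D=d+4$. Let $Q=\T^D\times\T^2$, with points $q=(z,y)$, and let $\Theta=\R^d\times\{0\}\subseteq\R^D$. A vector of $\R^D$ is identified with the constant field on $Q$ that moves $z$ in its direction.

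Let $\cV$ be the Fr\'echet space of divergence-free fields on $Q$ that extend to entire maps on $\mathbb C^{D+2}$, with locally uniform convergence. Let $\cE$ be the group of volume-preserving diffeomorphisms of $Q$ whose lifts extend to biholomorphisms of $\mathbb C^{D+2}$. For $H\in\cE$, the push-forward $H_*:\cV\to\cV$ is continuous.

List the nonempty intersections of $[0,1]$ with rational open intervals as $I_1,I_2,\dots$, each appearing infinitely often. For a compact set $A\subseteq[\frac13,\frac23]$ define $\zeta(A)\in2^\N$ by
\[
\zeta(A)_n=1\iff I_n\cap A=\emptyset .
\]
The map $A\mapsto\zeta(A)$ is Borel.

\begin{theorem}\label{construction}
There is a continuous map $\zeta\mapsto(U_\zeta,S_\zeta)$ from $2^\N$ to the commuting pairs in $\cV^2$ such that:
\begin{enumerate}
\item the flow of $W_\zeta=\Phi+\varphi U_\zeta+S_\zeta$ is minimal and mixing;
\item $h_{\rm top}(S^1_\zeta)=0$;
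\item $U_{\zeta(A)}$ has a nonconstant first integral if and only if $A$ is uncountable.
\end{enumerate}
\end{theorem}

Here is the plan. The pair $(U,S)$ will be a limit of conjugates of explicit pairs, called models. Along the way we maintain a continuous function $\rho:Q\to[0,1]$ and finitely many arcs. Orbits of $U$ will be forced to follow parts of these arcs, but they will only change $\rho$ within gaps of $A$. If $A$ is uncountable, a Cantor function of $\rho$ survives as a first integral. If $A$ is countable, every first integral is constant on each arc, and the arcs become dense.

\subsection{Dynamical construction}

\begin{definition}
A \textbf{model} is a tuple $(H,k,\alpha,\beta,w)$, where $H\in\cE$, the vector $k\in\Z^D$ is primitive and orthogonal to $\Theta$, $\alpha\in\Theta\setminus\{0\}$, and $\beta,w\in k^\perp$ are linearly independent modulo $\Theta$. Its \textbf{pair} consists of the commuting fields
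\[
U=H_*\alpha,\qquad S=H_*\big(\beta+\cos(2\pi k\cdot z)\,w\big).
\]
Its \textbf{leaves} are the tori $H(q+\Theta)$. The model is \textbf{rational} if $\alpha,\beta,w\in\mathbb Q^D$.
\end{definition}

Let $\cB$ be a finite family of nonempty open subsets of $Q$. We say that $(H,w)$, or the model, \textbf{sweeps} $\cB$ if $H(q+\R w)$ meets every member of $\cB$ for every $q$. By compactness this is an open condition on $w$. A pair $(U,S)$ is \textbf{$(\cB,t_0)$-mixing} if
\begin{equation}\label{mix}
U^sS^tB\cap B'\ne\emptyset\qquad\text{for all }B,B'\in\cB,\ t\ge t_0,\ |s|\le t .
\end{equation}
Restricted to a compact range of $t$, condition \eqref{mix} is open in $\cV^2$. This gives the following principle.
\begin{itemize}
\item[(P)] Suppose that $(U,S)$ is $(\cB,t_0)$-mixing, and fix $t_1$. Then every $(\cB,t_1)$-mixing pair close enough to $(U,S)$ is $(\cB,t_0)$-mixing.
\end{itemize}

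\begin{lemma}\label{stretch}
Suppose that $(H,w)$ sweeps $\cB$. Let $k\in\Z^D$ be orthogonal to $\Theta$, let $e\in\R^D$ satisfy $k\cdot e\ne0$, and let $\sigma\ne0$. There are $t_1$ and a neighborhood of $w$ such that
\[
H_*\tilde\alpha,\qquad H_*\big(\tilde\beta+(\sigma\cos(2\pi k\cdot z)+p(z))\,\tilde w\big)
\]
is a $(\cB,t_1)$-mixing pair whenever $\tilde\alpha\in\Theta$, $\tilde\beta,\tilde w\in k^\perp$, $\tilde w$ lies in that neighborhood, and $p$ is a trigonometric polynomial invariant under translations along $\Theta$, $e$ and $\tilde w$.
\end{lemma}

\begin{proof}
By compactness there are $\delta,\lambda>0$ with the following property. For $\tilde w$ near $w$ and $B'\in\cB$, every segment $q+[0,\lambda]\tilde w$ contains a point whose $\delta$-ball lies in $H^{-1}B'$. In each $H^{-1}B$ choose a nondegenerate segment parallel to $e$, of length less than $\delta$.

Before conjugation by $H$, the flow of the second field is
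\[
z\longmapsto z+t\tilde\beta+\Big(\sigma t\cos(2\pi k\cdot z)+\int_0^tp(z+\tau\tilde\beta)\,d\tau\Big)\tilde w .
\]
On each chosen segment the integral is constant and the cosine is not. So for all $t\ge t_1$, where $t_1$ is independent of $\tilde\alpha,\tilde\beta,\tilde w,p$, the coefficient of $\tilde w$ ranges over an interval of length at least $\lambda$. The image of the chosen segment then comes within $\delta$ of every point of some segment $q+[0,\lambda]\tilde w$. The same holds for every translate of this image, so every translate meets $H^{-1}B'$. The flow of $\tilde\alpha$ consists of translations, and the lemma follows.
\end{proof}

The next lemma improves minimality and mixing. It switches on a new shear before removing the old one, so that \eqref{mix} is never lost.

\begin{lemma}\label{retune}
Let $(H,k,\alpha,\beta,w)$ be a rational model that sweeps $\cB$ and has a $(\cB,t_0)$-mixing pair. Let $\mathcal O$ and $\cB'$ be finite families of nonempty open subsets of $X$ and $Q$, respectively. Suppose that $H(\T^D\times\{y\})$ meets every member of $\cB'$ for every $y$. Given $\eps>0$, there is a rational model $(Hh,k',\alpha',\beta',w')$, with pair $(U',S')$ arbitrarily close to the original pair, such that:
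\begin{enumerate}
\item[(a)] $h(z,y)=(h_1(z),y)$ with $h_1(0)=0$, and $h$ commutes with translations along $\Theta$;
\item[(b)] the new model sweeps $\cB'$, and its pair is $(\cB,t_0)$-mixing;
\item[(c)] every orbit of $\Phi+\varphi U'+S'$ meets $O\times B$, for all $O\in\mathcal O$ and $B\in\cB'$;
\item[(d)] every $U'$-orbit is $\eps$-dense in its leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer vectors orthogonal to $\Theta$, $\beta$ and $w$ form a lattice of rank two. Extend $k$ to a basis $k,j$ of it and put $k'=Nk+j$, so that $k,k'$ is again a basis. Each level set $\{k'\cdot z=a\}$ is $1/|k'|$-dense in $\T^D$. By compactness, for large $N$,
\begin{equation}\label{levels}
H(\{k'\cdot z=a\}\times\{y\})\text{ meets every member of $\cB'$, for all }a\in\T,\ y\in\T^2 .
\end{equation}
Fix such an $N$. Choose $e,e'\in\mathbb Q^D$ with $k\cdot e=k'\cdot e'=1$ and $k'\cdot e=k\cdot e'=0$. We make three perturbations, each as small as we like.

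\smallskip
\textbf{First perturbation.} Replace $\alpha$ by a nearby $\alpha_1\in\Theta$ whose flow is minimal on $\T^d$. Add $\sigma\cos(2\pi k'\cdot z)w$ to the second field, with $\sigma\ne0$ small. Lemma~\ref{stretch}, used with $k$ and $e$, gives a threshold $t_1$ independent of $\alpha_1$ and $\sigma$. By (P), the pair remains $(\cB,t_0)$-mixing.

\smallskip
\textbf{Second perturbation.} For small rational $\nu>0$, take as second field the push-forward by $H$ of
\[
V_\nu=\beta+\nu e+\big(\cos(2\pi k\cdot z)+\sigma\cos(2\pi k'\cdot z)\big)w .
\]
Lemma~\ref{stretch}, now used with $k'$, $e'$ and $\sigma$, gives a threshold independent of $\nu$. By (P), the pair is still $(\cB,t_0)$-mixing.

We claim that it satisfies (c) when $\nu$ is small. Fix $O$ and $B$, and fix $(a,y)\in\T\times\T^2$. The sets
\[
Z(a_0,a,y)=\{k\cdot z=a_0,\ k'\cdot z=a\}\times\{y\}
\]
are translates of the connected torus $K$ tangent to $\Theta+\R\beta+\R w$. On such a set, $V_0$ is the constant field $\beta+cw$ with $c=\cos2\pi a_0+\sigma\cos2\pi a$. The fields $\alpha_1$ and $\beta+cw$ generate a dense subgroup of $K$ for all but countably many $c$, hence for all but countably many $a_0$. By \eqref{levels} we can choose such an $a_0$ for which $Z(a_0,a,y)$ meets $H^{-1}B$.

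By Corollary~\ref{driver}(2) and compactness, every point of $X\times Z(a_0,a,y)$ enters $O\times H^{-1}B$ within a bounded time under $\Phi+\varphi\alpha_1+V_0$. This persists for small $\nu$ and nearby $(a,y)$, with the same $a_0$. Finitely many such neighborhoods cover $\T\times\T^2$. For $\nu>0$, the quantities $k'\cdot z$ and $y$ are constant along orbits, while $k\cdot z$ moves with speed $\nu$ and so takes every value. This proves the claim.

Fix such a $\nu$, put $\beta'=\beta+\nu e$, and let
\[
h(z,y)=\Big(z+\frac{\sin(2\pi k\cdot z)}{2\pi\nu}\,w,\ y\Big).
\]
Then $h\in\cE$ and (a) holds. The map $h$ preserves $k\cdot z$, $k'\cdot z$ and each line parallel to $w$. Moreover,
\[
h_*\alpha_1=\alpha_1,\qquad h_*\big(\beta'+\sigma\cos(2\pi k'\cdot z)w\big)=V_\nu .
\]
So the current pair is the pair of the model $(Hh,k',\alpha_1,\beta',\sigma w)$. This model sweeps $\cB$, and its $U$-orbits are dense in its leaves.

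\smallskip
\textbf{Third perturbation.} Replace $\sigma w$ by a nearby vector of $(k')^\perp$ whose flow is minimal on the torus $\{k'\cdot z=0\}$. By \eqref{levels}, the resulting model sweeps $\cB'$. Now replace this vector and $\alpha_1$ by very close rational vectors $w'\in(k')^\perp$ and $\alpha'\in\Theta$. Sweeping, (c) and (d) survive by compactness. The pair remains $(\cB,t_0)$-mixing by (P) and Lemma~\ref{stretch}, used with $Hh$, $k'$ and $p=0$.
\end{proof}

\subsection{Topological construction}

A \textbf{segment} is a set $J=[0,\frac12]\times\{y_J\}\subseteq\T^2$. A \textbf{label} on $J$ is a continuous piecewise linear map $\ell_J:J\to[0,1]$ with finitely many pieces, none of them constant.

\begin{definition}
A \textbf{marking} consists of a continuous function $\rho:Q\to[0,1]$ and finitely many labelled segments at distinct heights $y_J$. Let $c:[0,1]\to\R$ be continuous and nondecreasing. The marking is \textbf{$c$-good} if:
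\begin{itemize}
\item[(G1)] $c\circ\rho$ is invariant under translations along $\Theta$;
\item[(G2)] for all $z$ and $J$, the function $c\circ\rho(z,\cdot)$ is constant on every subinterval of $J$ on which $c\circ\ell_J$ is constant.
\end{itemize}
\end{definition}

Given a model and a marking, the \textbf{arc} of $J$ is the map $J\to Q$, $y\mapsto H(0,y)$. An \textbf{$\eps$-change} replaces $(H,\rho)$ by $(Hh,\rho')$ and may add a labelled segment, subject to three conditions:
\begin{itemize}
\item $h\in\cE$ preserves the fields $\alpha$, $w$ and $\beta+\cos(2\pi k\cdot z)w$;
\item $\|\rho'-\rho\circ h\|_\infty<\eps$;
\item the arcs of the old segments move by less than $\eps$.
\end{itemize}
An $\eps$-change alters neither the pair nor the families that are swept, and it moves $\rho\circ H^{-1}$ by less than $\eps$. The three changes below are constructed without reference to $c$. This is essential, because $c$ will depend on all of $A$.

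We need two devices for constructing $h$. The first extends isotopies of circles. Suppose that a smooth isotopy, starting at the identity, is given on each circle $\T\times\{y_J\}$, and let $a_{J,\lambda}(y_1)$ be its generating field. Take $b_J$ supported in a small neighborhood of $y_J$, with $b_J(y_J)=0$ and $b_J'(y_J)=1$. The Hamiltonian
\begin{equation}\label{ham}
\sum_Ja_{J,\lambda}(y_1)\,b_J(y_2)
\end{equation}
generates an area-preserving isotopy of $\T^2$ that extends the given ones. It is supported in the products of their supports with the supports of the $b_J$. The second device makes such maps entire.

\begin{lemma}\label{entire}
Let $(\Xi_\lambda)_{\lambda\in[0,1]}$ be a smooth area-preserving isotopy of $\T^2$ with $\Xi_0=\mathrm{id}$. Let $\lambda:\T\to[0,1]$ and $\gamma:\T\to\R^2$ be smooth, and put $u_\tau=\Xi_{\lambda(\tau)}+\gamma(\tau)$. For $n\in\Z^D$, the map $(z,y)\mapsto(z,u_{n\cdot z}(y))$ is a uniform limit of elements of $\cE$ of the form $(z,y)\mapsto(z,\tilde u_{n\cdot z}(y))$.
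\end{lemma}

\begin{proof}
The isotopy $t\mapsto\Xi_{t\lambda(\tau)}+t\gamma(\tau)$ is generated by a time-dependent divergence-free field in $y$, which depends smoothly on $\tau\in\T$. Discretize time, truncate Fourier series in $(\tau,y)$, and apply the Lie--Trotter product formula. This approximates $u_\tau$ uniformly by compositions of flows of fields
\[
p(\tau)\cos(2\pi m\cdot y+a)\,v,\qquad m\in\Z^2,\quad m\cdot v=0,
\]
where $p$ is a trigonometric polynomial. Such a flow is $y\mapsto y+t\,p(\tau)\cos(2\pi m\cdot y+a)v$. With $\tau=n\cdot z$ it belongs to $\cE$.
\end{proof}

\begin{lemma}[Adding an arc]\label{add}
Suppose that the model sweeps $\cB$. For every $\eps>0$ there is an $\eps$-change that preserves $c$-goodness for every $c$ and adds a segment whose arc meets every member of $\cB$.
\end{lemma}

\begin{proof}
Choose a segment $J$ at a new height. For $B\in\cB$ choose distinct points $y^B\in J$ and numbers $a_B$ with $H(a_Bw,y^B)\in B$. Take a smooth $a:\T^2\to\R$ that vanishes on the old segments and satisfies $a(y^B)=a_B$. Put $h_0(z,y)=(z+a(y)w,y)$. Define $h\in\cE$ by the same formula, with a trigonometric polynomial very close to $a$. Then $h$ preserves the three fields, moves the old arcs very little, and gives a new arc meeting every $B$. The function $\rho_1=\rho\circ h_0$ inherits (G1), and it inherits (G2) for the old segments. It remains to label $J$ and adjust $\rho_1$ near $J$.

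Let $\delta>0$ be small. Subdivide $J$ at points $y^0,\dots,y^m$ so finely that every $\rho_1(z,\cdot)$ oscillates by less than $\delta$ on each piece. Write $\rho^i(z)=\rho_1(z,y^i)$. Let $\ell=\ell_J$ rise linearly from $0$ to $1$ on the first half of each piece and fall back to $0$ on the second half. On the $i$th piece define
\[
\chi(z,y)=\begin{cases}\max\big(\rho^{i-1}(z),\min(\ell(y),\rho^i(z))\big)&\text{on the first half,}\\ \max\big(\rho^{i}(z),\min(\ell(y),\rho^{i-1}(z))\big)&\text{on the second half.}\end{cases}
\]
This function is continuous on $\T^D\times J$. It lies between $\rho^{i-1}$ and $\rho^i$, so it is within $\delta$ of $\rho_1$. Extend it to $Q$ using a retraction $\T^2\to J$. Choose a neighborhood $O$ of $J$, disjoint from the old segments, such that $|\chi-\rho_1|<2\delta$ on $\T^D\times O$.

Take continuous $\eta_1,\eta_2:\T^2\to[0,1]$ with $\max(\eta_1,\eta_2)\equiv1$, such that $(\eta_1,\eta_2)=(1,0)$ on $J$ and $(\eta_1,\eta_2)=(0,1)$ outside $O$. Set
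\[
\rho'=\max\big(\min(\chi,\eta_1),\min(\rho_1,\eta_2)\big).
\]
Then $\rho'$ lies between $\chi$ and $\rho_1$. It equals $\chi$ over $J$ and equals $\rho_1$ outside $O$. Hence $\|\rho'-\rho_1\|_\infty\le2\delta$.

Every nondecreasing $c$ commutes with $\max$ and $\min$, so (G1) passes to $\rho'$. For the same reason, on each half piece of $J$ the function $c\circ\rho'(z,\cdot)$ is a function of $c\circ\ell$. With continuity this gives (G2) for $J$.
\end{proof}

\begin{lemma}[Gluing along an interval]\label{glue}
Suppose that the model is rational, and let $I$ be one of the intervals $I_n$. For every $\eps>0$ there is an $\eps$-change with the following properties.
\begin{enumerate}
\item It preserves $c$-goodness for every $c$ that is constant on $I$.
\item For each $J$ and each component $C$ of $\ell_J^{-1}(I)$, some leaf of the new model passes within $\eps$ of every point of $H(\{0\}\times C)$.
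\end{enumerate}
\end{lemma}

\begin{proof}
Take a continuous map $\pi:\T\to\T$, close to the identity, that collapses a neighborhood $O_J$ of each height $y_J$ to $y_J$. Put $\rho_1(z,y_1,y_2)=\rho(z,y_1,\pi(y_2))$. This function is close to $\rho$ and inherits (G1) and (G2). Suppose that the marking is $c$-good and $c$ is constant on $I$. Then, by (G2), $c\circ\rho_1(z,\cdot)$ is constant on each rectangle $C\times O_J$. Here we identify $C$ with its first coordinate projection.

There are finitely many components $C$, and each is a nondegenerate interval. On each circle choose an isotopy, supported in the interiors of these components, that drags a point $y^C\in C$ over all of $C$ except for two very short end pieces. Extend these by \eqref{ham} to an isotopy $\Xi_\lambda$ supported in the rectangles.

The rational subspace spanned by $\alpha,\beta,w$ meets $\Theta$ in a line, and $d\ge2$. So some $n\in\Z^D$ is orthogonal to $\alpha,\beta,w$ but not to $\Theta$. Let $\lambda:\T\to[0,1]$ be smooth and onto, with $\lambda(0)=0$, and set
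\[
h_0(z,y)=\big(z,\Xi_{\lambda(Nn\cdot z)}(y)\big),\qquad \rho'=\rho_1\circ h_0 .
\]
For $c$ as above we have $c\circ\rho'=c\circ\rho_1$, because the isotopy preserves each rectangle and fixes all other points. This proves (1).

When $N$ is large, $Nn\cdot\theta$ takes every value in $\T$ as $\theta$ ranges over a very small ball about $0$ in $\Theta$. Thus $Hh_0((0,y^C)+\Theta)$ passes within $\eps/2$ of every point of $H(\{0\}\times C)$. Also $h_0(0,y)=(0,y)$. Let $h$ be a sufficiently good approximation to $h_0$ from Lemma~\ref{entire}. It fixes $z$, and its action on $y$ depends only on $n\cdot z$. So it preserves the three fields, and it gives the required $\eps$-change.
\end{proof}

\begin{lemma}[Spreading]\label{spread}
Let $\cB'$ be a finite family of nonempty open subsets of $Q$. For every $\eps>0$ there is an $\eps$-change that preserves the leaves, preserves $c$-goodness for every $c$, and makes $Hh(\T^D\times\{y\})$ meet every member of $\cB'$ for every $y$.
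\end{lemma}

\begin{proof}
We shrink each segment along itself and then translate. Let $\delta>0$ be small. The maps $s\mapsto\min(s,\frac{1-\lambda}2)$ of $[0,\frac12]$, for $\lambda\in[0,1]$, extend to a path of nondecreasing degree-one circle maps starting at the identity. Approximate this path within $\delta$ by a smooth isotopy starting at the identity. Use that isotopy on each circle $\T\times\{y_J\}$, and extend by \eqref{ham} to $\Xi_\lambda$.

Choose a smooth $\lambda:\T\to[0,1]$ with $\lambda(0)=0$ and $\lambda=1$ on some interval. Choose a smooth $\gamma:\T\to\R^2$, supported in that interval, whose image is $\delta$-dense modulo $\Z^2$. Put
\[
u_\tau=\Xi_{\lambda(\tau)}+\gamma(\tau),\qquad h_0(z,y)=(z,u_{Nk\cdot z}(y)).
\]
Then $h_0(0,y)=(0,y)$, and each curve $\tau\mapsto u_\tau(y)$ is $\delta$-dense in $\T^2$. For large $N$, each set $h_0(\T^D\times\{y\})$ is therefore $2\delta$-dense in $Q$. Let $h$ be a good approximation to $h_0$ from Lemma~\ref{entire}. Since $k$ is orthogonal to $\Theta,\beta,w$, the map $h$ preserves the three fields and the leaves. For small $\delta$ it has the required spreading property.

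On the segments define
\[
u'_\tau(s,y_J)=\big(\min(s,\tfrac{1-\lambda(\tau)}2),\,y_J\big)+\gamma(\tau).
\]
This is within $\delta$ of $u_\tau$. By Tietze's theorem it extends to a continuous map $u':\T\times\T^2\to\T^2$ within $\delta$ of $u$. Set $\rho'(z,y)=\rho(z,u'_{Nk\cdot z}(y))$. For small $\delta$ this is within $\eps$ of $\rho\circ h$. Property (G1) is inherited because $k\perp\Theta$. Property (G2) is inherited because $u'_\tau$ maps each subinterval of a segment either into itself or to a single point.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{construction}]
Fix a complete metric on $\cV^2$. Fix bases of nonempty open sets $B_1,B_2,\dots$ for $Q$ and $O_1,O_2,\dots$ for $X$. Put $\cB_n=\{B_1,\dots,B_n\}$, $\cB_0=\emptyset$, $t_0=1$ and $\eps_n=20^{-n}$. Begin with any rational model having $H=\mathrm{id}$, and with a closed ball $\mathcal N_0\subseteq\cV^2$ centered at its pair. The initial marking has no segments, and its function $\rho_0$ depends only on $y$ and maps onto $[0,1]$. It is $c$-good for every $c$.

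Let $\zeta\in2^\N$. At the start of stage $n\ge1$ we have a marking, a rational model and a closed ball $\mathcal N_{n-1}$ centered at its pair. The model sweeps $\cB_{n-1}$, and its pair is $(\cB_{n-1},t_{n-1})$-mixing. We perform four operations, all with $\eps=\eps_n$.
\begin{enumerate}
\item Apply Lemma~\ref{add} with $\cB_{n-1}$.
\item If $\zeta_n=1$, apply Lemma~\ref{glue} with $I_n$.
\item Apply Lemma~\ref{spread} with $\cB_n$.
\item Apply Lemma~\ref{retune} with $\cB=\cB_{n-1}$, $\cB'=\cB_n$ and $\mathcal O=\{O_1,\dots,O_n\}$, keeping the pair in the interior of $\mathcal N_{n-1}$. Replace $\rho$ by $\rho\circ h$.
\end{enumerate}
By Lemma~\ref{retune}(a), the last operation preserves $c$-goodness, the function $\rho\circ H^{-1}$, the arcs and the leaves.

Denote the resulting data by $H_n,\rho_n,U_n,S_n$, and the arc of $J$ by $\iota_{J,n}$. By Lemma~\ref{stretch} with $p=0$, there is $t_n>t_{n-1}+1$ such that $(U_n,S_n)$ is $(\cB_n,t_n)$-mixing. The pair $(U,S)=(U_n,S_n)$ has the following properties.
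\begin{itemize}
\item[(i)] $U^sS^tB\cap B'\neq\emptyset$ for $B,B'\in\cB_{n-1}$, $t_{n-1}\le t\le t_n$ and $|s|\le t$.
\item[(ii)] Every orbit of $\Phi+\varphi U+S$ meets $O_i\times B_j$ for all $i,j\le n$.
\item[(iii)] $\|DS^l\|_\infty<e^{l/n}$ for some integer $l\ge1$.
\item[(iv)] If $\zeta_n=1$, then for each current segment $J$ and each component $C$ of $\ell_J^{-1}(I_n)$, some $U$-orbit passes at distance less than $5\eps_n$ from every point of $\iota_{J,n}(\overline C)$.
\end{itemize}
Properties (i) and (ii) come from Lemma~\ref{retune}. Property (iii) holds because the derivative of a model flow grows at most linearly. For (iv), use the leaf from Lemma~\ref{glue}. Operations 3 and 4 preserve that leaf, operations 2 and 3 move the arc by less than $2\eps_n$, and $U_n$-orbits are $\eps_n$-dense in leaves.

By compactness, (i)--(iv) are open conditions on $(U,S)$. Choose a closed ball $\mathcal N_n\subseteq\mathcal N_{n-1}$ centered at $(U_n,S_n)$, of positive radius less than $\eps_n$, on which they hold. This ends stage $n$.

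We make the choices of stage $n$ once for each word $\zeta_1\cdots\zeta_n$. Then the unique point $(U,S)=(U_\zeta,S_\zeta)$ of $\bigcap_n\mathcal N_n$ depends continuously on $\zeta$. It is a commuting pair and satisfies (i)--(iv) for every $n$. At stage $n$, the function $\rho_n\circ H_n^{-1}$ and the existing arcs move by less than $3\eps_n$. So they converge uniformly to a continuous function $\bar\rho$ and to continuous maps $\iota_J:J\to Q$. Moreover $\|\bar\rho-\rho_0\|_\infty<\frac13$.

\smallskip
\textbf{Minimality, mixing and entropy.} By (ii), the flow of $W_\zeta$ is minimal. By (iii) and (F2), $h_{\rm top}(S^1)=0$. By (i), the pair is $(\cB_n,t_n)$-mixing for every $n$. Take nonempty open sets $O,O'\subseteq X$ and $B,B'\in\cB_n$. For all large $t$, Corollary~\ref{driver}(1) gives $x\in O$ with $\Phi^tx\in O'$. Since $|\varphi_t(x)|\le t$, there is also $q\in B$ with $U^{\varphi_t(x)}S^tq\in B'$. By \eqref{Wflow}, the flow of $W_\zeta$ is mixing.

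\smallskip
\textbf{The case of uncountable $A$.} Let $\zeta=\zeta(A)$, and let $c$ be the distribution function of a nonatomic probability measure on $A$. It is constant on every $I_n$ with $\zeta_n=1$, so all the markings are $c$-good. By (G1), $c\circ\rho_n\circ H_n^{-1}$ is a first integral of $U_n$. In the limit, $c\circ\bar\rho$ is a first integral of $U$. The function $\bar\rho$ takes values below $\frac13$ and above $\frac23$, so $c\circ\bar\rho$ takes both values $0$ and $1$.

\smallskip
\textbf{The case of countable $A$.} Let $\zeta=\zeta(A)$, let $g$ be a first integral of $U$, and let $J$ be any segment of the construction. Suppose that $y\in J$ and $\ell_J(y)\notin A$. Choose an interval $I$ from our list that contains $\ell_J(y)$ and misses $A$. Let $C$ be the component of $\ell_J^{-1}(I)$ containing $y$. It is a neighborhood of $y$ in $J$.

For infinitely many $n$ we have $I_n=I$ and $\zeta_n=1$. By (iv), for every $\delta>0$ some $U$-orbit passes within $\delta$ of every point of $\iota_J(C)$. As $g$ is uniformly continuous, it is constant on $\iota_J(C)$. Hence $g\circ\iota_J$ is locally constant outside the countable set $\ell_J^{-1}(A)$. So it takes countably many values. It is continuous on an interval, and therefore it is constant.

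The arc created at stage $n$ meets every member of $\cB_{n-1}$, and afterwards it moves by less than $3\sum_{m\ge n}\eps_m$. Thus, given any two points of $Q$, there are limit arcs passing arbitrarily close to both. It follows that $g$ is constant.
\end{proof}

\section{Complexity of minimal analytic systems with CPE}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=X\times Q$. Its dimension is $d+11$, where $d\ge2$ is arbitrary. Put $f_\zeta=W_\zeta^1$. This is a volume-preserving real-analytic diffeomorphism, and it depends continuously on $\zeta$ in the $C^\infty$ topology. It is mixing by Theorem~\ref{construction}(1) and minimal by (F1). It has positive entropy because $\Phi^1$ is a factor.

By Corollary~\ref{driver}(3) and Theorem~\ref{construction},
\[
f_{\zeta(A)}\text{ has CPE}\iff\text{every first integral of $U_{\zeta(A)}$ is constant}\iff A\text{ is countable}.
\]
The set $\{\zeta:f_\zeta\text{ has CPE}\}$ is coanalytic, being a continuous preimage of $\mathrm{CPE}(M)$. The Borel map $A\mapsto\zeta(A)$ reduces Hurewicz's set to it, so it is complete coanalytic.
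\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Each of the four conditions is Borel in $\mathrm{Diff}^r(M)$. Preserving volume is a closed condition. Minimality and mixing can be tested on a countable base. By the Cauchy estimates, the real-analytic maps form a $\sigma$-compact subset of $C^r(M,M)$. So the sets in question are coanalytic. Under $\zeta\mapsto f_\zeta$, each of them pulls back to the complete coanalytic set of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ranks}]
Suppose that every $f_\zeta$ with CPE had rank at most $\gamma$. Then $\{\zeta:f_\zeta\text{ has CPE}\}$ would be the preimage of the Borel set of maps with CPE and rank at most $\gamma$. This contradicts Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integrals}]
Take $d=n-6$. The pairs $(U,g)\in\cV\times C(Q)$ in which $g$ is a nonconstant first integral of $U$ form a Borel set. The complement of its projection to $\cV$ is therefore coanalytic. By Theorem~\ref{construction}(3), the Borel map $A\mapsto U_{\zeta(A)}$ reduces Hurewicz's set to this complement.
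\end{proof}

\section{Questions}

We have not tried to minimize the dimension, and our method does not treat all manifolds. Some restriction is necessary. A $C^2$ surface diffeomorphism of positive entropy has periodic points \cite{Ka2}, so it cannot be minimal.

\begin{question}
What is the least dimension in which Theorem~\ref{main} holds? Is CPE a Borel property of real-analytic surface diffeomorphisms?
\end{question}

The family $(f_\zeta)$ is compact, but it uses infinitely many Fourier modes.

\begin{question}
Can CPE fail to be Borel in a finite-dimensional algebraic family of diffeomorphisms?
\end{question}

Finally, mixing in Theorem~\ref{main} is topological, and we have not described the invariant measures of $f_\zeta$.

\begin{question}
Does Theorem~\ref{main} hold for diffeomorphisms that are uniquely ergodic and mixing with respect to volume?
\end{question}

\end{document}
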